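\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}


\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\be}{{\mathbf e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Point sets with many nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nucleus of a set $\cB$ of $q+1$ points in $\PG(2,q)$ is a point outside $\cB$ such that every line through it meets $\cB$. Blokhuis and Wilbrink proved that $\cB$ has at most $q-1$ nuclei unless it is a line, and this bound is attained when $q$ points of $\cB$ are collinear. We show that if the largest proper subfield of $\GF(q)$ has order $s\geq 256$, then a set without $q$ collinear points has at most $q-q/s$ nuclei. This bound is sharp, and we characterize the sets attaining it.

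For all other values of $q$, including the primes, we prove that such a set has fewer than $255q/256$ nuclei.
\end{abstract}

\section{Introduction}

Let $\cB$ be a set of $q+1$ points in $\PG(2,q)$, where $q$ is a power of the prime $p$. A point outside $\cB$ is a {\it nucleus} of $\cB$ if each line through it meets $\cB$, necessarily in one point. A line containing at least two points of a set is a {\it secant} of that set, so the nuclei of $\cB$ are the points lying on none of its secants. The classical example is the nucleus of a conic in a plane of even order.

Blokhuis and Wilbrink \cite{BW} proved that if $\cB$ is not a line, then it has at most $q-1$ nuclei. Describing the sets with many nuclei is a long-standing problem, see \cite{BM1} and the introduction of \cite{Blok}. Korchm\'aros and Mazzocca \cite{KM} solved it for sets contained in two lines. If $q$ is not a prime and $s$ is the order of the largest proper subfield of $\GF(q)$, then their list contains sets with $q-q/s$ nuclei. For general sets we know of no published result that excludes an interval of values below $q-1$.

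In this paper we prove that for $s\geq256$ the second largest possible number of nuclei is exactly $q-q/s$, and we characterize the sets with this many nuclei (Theorem \ref{main} and Corollary \ref{cor}). This covers every non-prime $q$ with $p>256$ and every square $q\geq 2^{16}$. For the remaining $q$ we prove that a set without $q$ collinear points has fewer than $255q/256$ nuclei. In these cases we do not determine the exact value.

Our setting has a parallel in Csajb\'ok's treatment of semiarcs with long secants \cite{Cs}. There the conditions on the tangents force the points off a long secant to determine only prescribed directions. When there are two long secants, they force the remaining points to be centres of perspectivities, and these carry a group structure. A set with many nuclei need not have a long secant, but the same situation appears one dimension higher: the nuclei lift to a subset of $\AG(3,q)$ whose directions all lie in $\cB$. We study this subset by interpolation and show that in the extremal cases either the nuclei are collinear or $\cB$ does have a long secant. In the first case we apply the direction theorem of \cite{BBBSS,Ball}. In the second the nuclei are centres of perspectivities, and we recover the additive structure without assuming a second long secant.

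If $\cB$ is a line, then all other points are nuclei. If exactly $q$ points of $\cB$ are collinear, then there are $q-1$ nuclei. From now on we assume that {\it no $q$ points of $\cB$ are collinear}. We denote the set of nuclei by $\cN$ and put
$$n=|\cN|,\qquad k=q-n.$$

\section{Nuclei and directions}

We represent each point by a fixed non-zero vector of $\GF(q)^3$. The line with coordinate vector $y$ consists of the points $b$ with $b\cdot y=0$. Let $Y=(Y_1,Y_2,Y_3)$ be a vector of indeterminates, let $\partial_i=\partial/\partial Y_i$ and $\nabla=(\partial_1,\partial_2,\partial_3)$. For a vector $a$ we denote by $a^{[r]}$ the vector of the $r$-th powers of its coordinates. For a point set $S$ let $R_S=\prod_{b\in S}b\cdot Y$. Put
$$R=R_\cB,\qquad u=Y\times Y^{[q]},\qquad K=\sum_{b\in\cB}(b\cdot Y)^{q-1},\qquad \Delta=\sum_{i=1}^3Y_i^q\partial_i.$$
Then
\begin{equation}\label{delta}
\Delta u=0,\qquad \Delta R=KR.
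\end{equation}
Modulo $b\cdot Y$ a form becomes a binary form, whose zeros over $\GF(q)$ are lines through $b$.

The first lemma is the argument of \cite{BW} in homogeneous coordinates.

\begin{lemma}\label{bw}
We have $K=R_\cN Q$, where $Q$ is a non-zero form of degree $k-1$. In particular $k\geq1$.
\end{lemma}
\begin{proof}
If the line $y$ meets $\cB$ in $i$ points, then $K(y)=1-i$. Since $\cB$ is not a line, some line misses it, so $K\neq0$. If $x\in\cN$, then $K$ has $q+1$ zeros modulo $x\cdot Y$. Its degree is $q-1$, hence $x\cdot Y$ divides $K$.
\end{proof}

Part (b) of the next lemma is a form of the lemma of Segre and Korchm\'aros \cite{SK}. For lifts of nuclei to higher dimensions see also Blokhuis and Mazzocca \cite{BM2}.

\begin{lemma}\label{lift}
The vectors representing the nuclei can be chosen so that the following hold.
\begin{enumerate}[(a)]
\item $u+(x\cdot Y)\nabla R\equiv Rx \pmod{(x\cdot Y)^2}$ for each nucleus $x$.
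\item If $x$ and $x'$ are distinct nuclei, then $x-x'$ represents a point of $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
The congruence in (a) is invariant under coordinate changes of determinant 1, so we may assume that the nucleus is spanned by $(0,0,1)$. Then $R(Y_1,Y_2,0)$ is a non-zero form of degree $q+1$ vanishing on $\GF(q)^2$. Hence $cR\equiv Y_1Y_2^q-Y_2Y_1^q=u_3\pmod{Y_3}$ for some $c\in\GF(q)^*$. Modulo $Y_3^2$ we have
$$u\equiv(-Y_3Y_2^q,\,Y_3Y_1^q,\,u_3),\qquad cY_3\nabla R\equiv(Y_3Y_2^q,\,-Y_3Y_1^q,\,cR-u_3),$$
so $x=(0,0,c)$ satisfies (a).

To prove (b), let $y=x\times x'$. The line $y$ contains exactly one point $b$ of $\cB$, so $w=\nabla R(y)$ is a non-zero multiple of $b$. Differentiating (a) at $y$ in an arbitrary direction $z$ gives $z\times y+(x\cdot z)w=(z\cdot w)x$. Since $z\times y=(z\cdot x')x-(z\cdot x)x'$, the vector $w-x'$ is a multiple of $x$. The same calculation for $x'$ shows that $w+x$ is a multiple of $x'$. Hence $w=x'-x$.
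\end{proof}

A subset $U$ of $\GF(q)^m$ {\it determines} the directions spanned by the differences of its distinct elements. In the next lemma $m$ is 2 or 3 and $Y$ has $m$ coordinates. Let $|U|\geq2$, let $D$ be the set of directions determined by $U$, and let
$$v(T)=v_0+v_1T+\dots+v_eT^e,\qquad v_l\in\GF(q)(Y)^m,\qquad v_e\neq0,$$
be the unique polynomial of degree $e<|U|$ such that
\begin{equation}\label{interp}
v(x\cdot Y)=x\qquad\text{for all }x\in U.
\end{equation}
We write $v^{(i)}$ for its $i$-th coordinate, and a subscript $T$ denotes the derivative with respect to $T$. The operators $\partial_i$ act on the coefficients. For $b\in D$ let $\nu_b$ be the number of lines with direction $b$ that meet $U$.

\begin{lemma}\label{int}
The following hold.
\begin{enumerate}[(a)]
\item $Y\cdot v=T$, and $R_Dv_l$ is a vector of forms of degree $|D|-l$. In particular $e\leq|D|$.
\item For $b\in D$ we have $(b\cdot Y)v\equiv\varphi(T)\,b\pmod{b\cdot Y}$ for a scalar polynomial $\varphi$. Modulo $b\cdot Y$ it satisfies $\varphi(x\cdot Y)\equiv0$ for all $x\in U$, and $\varphi_T(x\cdot Y)\equiv1$ if the line through $x$ with direction $b$ is a secant of $U$. In particular $\nu_b\leq e$.
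\item $\partial_iv+v^{(i)}v_T$ vanishes at $T=x\cdot Y$ for all $x\in U$ and all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $b\in D$ and let $\mathcal O$ be the ring of rational functions whose denominator is not divisible by $b\cdot Y$. On each line $L$ with direction $b$ meeting $U$ choose $x_L\in U$, and put $f_L=\prod_{x\in L\cap U}(T-x\cdot Y)$. If $x$ and $x'$ lie on different such lines, then $(x-x')\cdot Y$ is a unit of $\mathcal O$. By the Chinese remainder theorem there are $\varphi\in\mathcal O[T]$ and $w\in\mathcal O[T]^m$ of degree less than $|U|$ with
$$\varphi\equiv T-x_L\cdot Y,\qquad w\equiv x_L\pmod{f_L}\qquad\text{for all }L.$$
Then $w+\varphi b/(b\cdot Y)$ satisfies (\ref{interp}), so it equals $v$. Modulo $b\cdot Y$ we have $f_L\equiv(T-x_L\cdot Y)^{|L\cap U|}$, which gives the congruences in (b). They show that the reduction of $\varphi$ is non-zero and has at least $\nu_b$ roots, so $\nu_b\leq e$.

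By Lagrange's formula $v_l$ is homogeneous of degree $-l$ and has poles only along $b\cdot Y=0$, $b\in D$. We have just seen that these poles are at most simple. The polynomial $Y\cdot v-T$ has $|U|$ roots, so it is zero. This proves (a), and (c) follows by applying $\partial_i$ to (\ref{interp}).
\end{proof}

\begin{corollary}\label{plane}
Let $U\subseteq\GF(q)^2$ determine at most $\sigma$ directions, $\sigma\geq2$, and let $y\in\GF(q)^2\setminus\{0\}$ be such that $x\mapsto x\cdot y$ is not injective on $U$. Then there is a non-zero $\Phi\in\GF(q)[T]$ of degree at most $\sigma-1$ which vanishes at each value of this map, and whose derivative is $1$ at each value taken more than once.
\end{corollary}
\begin{proof}
If $e\geq2$, then $R_Dv_e$ is orthogonal to $Y$, so it is not constant. Hence $e\leq\sigma-1$ in every case. Take $b\in D$ with $b\cdot y=0$ and put $Y=y$ in the polynomial $\varphi$ of Lemma \ref{int} (b).
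\end{proof}

In the rest of the paper $U\subseteq\GF(q)^3$ is the set of the $n$ vectors chosen in Lemma \ref{lift}, and $D,v,e,\nu_b$ refer to this set. Thus $D\subseteq\cB$. Two nuclei $x,x'$ are collinear with $b\in\cB$ exactly when $x-x'$ is a multiple of $b$, so $\nu_b$ is also the number of lines of $\PG(2,q)$ joining $b$ to a nucleus. Put
$$f=\prod_{x\in U}(T-x\cdot Y),\qquad h=Y^{[q]}\cdot v.$$
We have $h(x\cdot Y)=(x\cdot Y)^q$ for $x\in U$, so $h$ is the remainder of $T^q$ on division by $f$. Hence
\begin{equation}\label{redei}
T^q-h=ff^*,\qquad h,f^*\in\GF(q)[T,Y],
\end{equation}
where $\deg_Th\leq e$ and $f^*$ is monic of degree $k$ in $T$.

\section{Point sets with a tangent vector field}

The following notion is that of a logarithmic vector field \cite{Saito} of the dual arrangement of lines.

\begin{definition}
A vector field of degree $d$ is a vector $\theta$ of three forms of degree $d$ in $Y$. It is tangent to the point $b$ if $b\cdot Y$ divides $b\cdot\theta$, and tangent to a point set if it is tangent to each of its points. It is trivial if $Y\times\theta=0$, and primitive if the coordinates of $Y\times\theta$ have no common factor.
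\end{definition}

None of these properties changes when a multiple of $Y$ is added to $\theta$. Every vector $W$ of forms of degree $d+1$ with $Y\cdot W=0$ can be written as $W=Y\times\theta$. Since $W\times b=(b\cdot Y)\theta-(b\cdot\theta)Y$, the vector field $\theta$ is tangent to $b$ if and only if $W$ is a multiple of $b$ modulo $b\cdot Y$. We write $\partial_\theta=\sum\theta_i\partial_i$.

The next lemma collects some standard facts. For the determinant in part (d), see \cite{Per}.

\begin{lemma}\label{basic}
Let $\theta$ be a non-trivial vector field of degree $d$ tangent to $S$, and let $W=Y\times\theta$.
\begin{enumerate}[(a)]
\item $W$ vanishes at each secant of $S$. If $b\in S$ and $b\cdot Y$ does not divide $W$, then $b$ lies on at most $d+1$ secants of $S$.
\item There is a primitive vector field of degree $d_0\leq d$ which is tangent to each $b\in S$ such that $b\cdot Y$ does not divide $W$. These are all but at most $d-d_0$ points of $S$.
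\item If $d<q$, then $\theta\cdot u\neq0$.
\item If $3d<|S|$, then $W\cdot\partial_\theta\theta=0$, so $\partial_\theta\theta$ is a linear combination of $\theta$ and $Y$ over $\GF(q)(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y$ is the line joining $b,b'\in S$, then $W(y)$ is a multiple of both $b$ and $b'$, which gives (a). For (b), divide $W$ by the greatest common divisor of its coordinates. If $\theta\cdot u=0$, then $W$ is orthogonal to $Y$ and $Y^{[q]}$, so it is proportional to $u$. The coordinates of $u$ have degree $q+1$ and no common factor, and (c) follows. Finally, $\partial_\theta\theta$ is also tangent to $S$, so $R_S$ divides the form $\det(Y,\theta,\partial_\theta\theta)$ of degree $3d$. This proves (d).
\end{proof}

Sziklai proved that the exponent of a small minimal blocking set belongs to a subfield \cite{Sz08}, and in \cite{Sz26} he bounded the size of such sets by means of a vector of $r$-th powers. The count on the lines through $b$ in the next proof adapts his argument to sets that need not be blocking sets.

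\begin{proposition}\label{frob}
Let $\theta$ be a primitive vector field of degree $d$ tangent to $S$, where $1\leq d\leq q/10$ and $|S|\geq 3q/4+1$. Then $\GF(q)$ has a proper subfield $\GF(r)$ such that the following hold.
\begin{enumerate}[(a)]
\item After adding a multiple of $Y$ to $\theta$, its coordinates are $r$-th powers.
\item $|S|-1\leq(r+1)d$.
\item There is a point $b\in S$ with the following property. For all but at most $2d$ points $b'\in S\setminus\{b\}$, the points of the line $bb'$ to which $\theta$ is tangent lie in a subline over $\GF(r)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $W=Y\times\theta$. First note that every vector field $\zeta$ of degree less than $d$ tangent to $S$ is trivial. Indeed, $W\cdot\zeta$ is divisible by $R_S$ and has degree at most $2d$, so it is zero. Thus $Y\times\zeta$ is proportional to $W$ and has smaller degree, and it vanishes because $\theta$ is primitive.

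Let $Z$ be the vector with coordinates $W\cdot\partial_i\theta$. It is orthogonal to $Y$ by Euler's identity and to $\theta$ by Lemma \ref{basic} (d), so $Z=cW$ for a form $c$ of degree $d-1$. For $b\in S$ write $b\cdot\theta=c_b\,(b\cdot Y)$. Modulo $b\cdot Y$ the vector $W$ is a non-zero multiple of $b$ and $b\cdot\partial_i\theta\equiv c_bb_i$. Hence $Z\equiv c_bW$ and $c\equiv c_b$. We replace $\theta$ by $\theta-cY$, so that $(b\cdot Y)^2$ divides $b\cdot\theta$ for all $b\in S$.

Now each $\partial_i\theta$ is tangent to $S$, hence $\partial_i\theta=a_iY$ for some form $a_i$. If $\be_1,\be_2,\be_3$ is the standard basis and $i\neq l$, then $\partial_l\partial_i\theta=\partial_i\partial_l\theta$ shows that $a_i\be_l-a_l\be_i$ is a multiple of $Y$. So every $a_i$ is zero and the coordinates of $\theta$ are $p$-th powers. Write $\theta=\eta^{[r]}$, where the power $r$ of $p$ is as large as possible. We have $p\leq r\leq d<q$.

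For $b\in S$ we can write $b\cdot\theta=((b\cdot Y)\omega_b)^r$, where $\omega_b$ has degree $d/r-1$. Suppose that $b\cdot Y$ divides $\omega_b$ for all $b\in S$. Then each $(\partial_i\eta)^{[r]}$ is tangent to $S$, hence trivial, and hence zero because $Y_1/Y_2$ is not a $p$-th power. This contradicts the maximality of $r$. So we can fix $b\in S$ such that $\omega=\omega_b$ is non-zero modulo $b\cdot Y$. For a line $\ell$ through $b$ let $\mu_\ell$ be its multiplicity as a zero of this binary form. Then
\begin{equation}\label{mu}
\sum_\ell\mu_\ell\leq d/r-1.
\end{equation}

Choose coordinates with $b=(0,0,1)$. By Lemma \ref{basic} (a), $b$ lies on at most $d+1$ secants of $S$, and each of them is a zero of
$$\eta_2(Y_1,Y_2,0)\,Y_1^{q/r}-\eta_1(Y_1,Y_2,0)\,Y_2^{q/r}.$$
This form is non-zero, since otherwise $d<q$ would force $Y_3$ to divide $\theta$. Hence $b$ also lies on at most $(q+d)/r$ secants of $S$.

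Consider one line $\ell$ through $b$. We may assume that its coordinate vector is $(0,1,0)$. Let $\Lambda$ be the set of those $\lambda\in\GF(q)$ for which $\theta$ is tangent to $(1,0,\lambda)$. Then $\prod_{\lambda\in\Lambda}(Y_1+\lambda Y_3)$ divides
$$(Y_3\theta_1-Y_1\theta_3)/Y_3=\eta_1^r-Y_1Y_3^{r-1}\omega^r,$$
so it divides each part of this polynomial that is homogeneous in $Y_1,Y_3$. Put $Y_2=1$. The monomial $Y_1^{r\mu_\ell+1}Y_3^{r-1}$ occurs in the second term and not in the first, hence
\begin{equation}\label{lam}
|\Lambda|\leq r(\mu_\ell+1).
\end{equation}
If $\mu_\ell=0$, then the part of degree $r$ is $\alpha Y_1^r+\beta Y_3^r+\gamma Y_1Y_3^{r-1}$ with $\gamma\neq0$. The differences of elements of $\Lambda$ are then roots of $\alpha T^r+\gamma T$. The quotients of the non-zero differences thus lie in $\GF(r_0):=\GF(r)\cap\GF(q)$. So in this case the points of $\ell$ to which $\theta$ is tangent lie in a subline over $\GF(r_0)$, and $|\Lambda|\leq r_0$.

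By (\ref{mu}) and (\ref{lam}), the lines with $\mu_\ell>0$ contain at most $2d$ points of $S\setminus\{b\}$. If $r_0<r$, then $r_0\leq r/2$, and as these lines in fact contain at most $2d-2r$ such points we get $|S|-1<(q+d)/2+2d\leq3q/4$, a contradiction. So $r_0=r$, which proves (a) and (c). Summing (\ref{lam}) over the secants through $b$ gives $|S|-1\leq r(d+1)+(d-r)$, which is (b).
\end{proof}

\section{Point sets with at least $255q/256$ nuclei}

In this section we assume $k\leq q/256$, so that $q\geq256$. Our aim is to find a vector field of degree at most $k$ tangent to $\cB$.

\begin{lemma}\label{first}
We have $Rv_0=u+R_\cN\,(Y\times\zeta)$ for a vector field $\zeta$ of degree $k$ tangent to $\cB$. If every vector field of degree at most $k$ tangent to $\cB$ is trivial, then $v_0=u/R$ and $v_1=\nabla R/R$.
\end{lemma}
\begin{proof}
The vectors $Rv_l$ are polynomial, so (\ref{interp}) and Lemma \ref{lift} (a) give
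$$(Rv_0-u)+(x\cdot Y)(Rv_1-\nabla R)\equiv0\pmod{(x\cdot Y)^2}\qquad\text{for all }x\in U.$$
Both $Rv_0-u$ and $Rv_1-\nabla R$ are orthogonal to $Y$, and both are multiples of $b$ modulo $b\cdot Y$ for each $b\in\cB$. The first is divisible by $R_\cN$, which gives $\zeta$. If $\zeta$ is trivial, then the second is divisible by $R_\cN$, and the quotient gives a vector field of degree $k-1$ tangent to $\cB$.
\end{proof}

\begin{lemma}\label{pde}
If $\theta$ is a non-trivial vector field of degree $d\leq q/3$ tangent to $\cB$, then $\theta\cdot v$ has degree at most $d$ in $T$, and
$$\theta\cdot v_T=\theta\cdot v_1,\qquad \theta\cdot\partial_iv=-(\theta\cdot v_1)\,v^{(i)}\quad\text{for }i=1,2,3.$$
\end{lemma}
\begin{proof}
By Lemma \ref{int} the coefficients of $g=\theta\cdot v$ have no poles, so $g$ is a form of degree $d$ in $T$ and $Y$. The polynomials $E_i=\theta\cdot\partial_iv+v^{(i)}g_T$ vanish at the $n$ values $T=x\cdot Y$, $x\in U$. By Lemma \ref{basic} (d) we can write $\partial_\theta\theta=\alpha\theta+\beta Y$, hence
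$$\sum_i\theta_iE_i=\partial_\theta g-\alpha g-\beta T+gg_T.$$
This has degree less than $n$ in $T$, so it is zero. If $g_T$ depended on $T$, then the last term would have larger degree than the others. Hence $g_T=\theta\cdot v_1$. Now each $E_i$ has degree at most $e<n$, so it is zero.
\end{proof}

\begin{theorem}\label{field}
If $k\leq q/256$, then there is a non-trivial vector field of degree at most $k$ tangent to $\cB$.
\end{theorem}
\begin{proof}
Suppose the contrary. By Lemma \ref{first} we have $v_0=u/R$ and $v_1=\sum_{b\in\cB}b/(b\cdot Y)$. In particular $D=\cB$, and the coefficient of $T$ in $h$ is $K$.

First we estimate $e$. Counting pairs in $U$ gives $\sum_{b\in\cB}(n-\nu_b)\leq\binom n2$, so $\nu_b>n/2$ for some $b$, and hence $e>n/2$. By Lemma \ref{int} we have $Rv_e=Y\times\theta$, where $\theta$ is a non-trivial vector field of degree $q-e$ tangent to $\cB$. If $q-e\leq q/3$, then Lemma \ref{pde} at $T=0$ gives
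$$\theta\cdot\Delta v_0=-(\theta\cdot v_1)(Y^{[q]}\cdot v_0)=0.$$
By (\ref{delta}) the left-hand side is $-K\,\theta\cdot u/R$, contradicting Lemma \ref{basic} (c). Thus $e<2q/3$ and
\begin{equation}\label{a}
a:=n-e>q/3-k>0.329\,q.
\end{equation}

Since $v_e$ has degree $-e$ and simple poles, it has a pole along $b\cdot Y=0$ for at least $e$ points $b\in\cB$. As $e>k-1$, we can fix such a point $b$ for which $b\cdot Y$ does not divide $Q$. By Lemma \ref{basic} (a), $b$ lies on at most $q+1-e$ secants of $\cB$. By Lemma \ref{bw}, at least $q+1-\nu_b-(k-1)>a$ lines $y$ through $b$ satisfy $K(y)\neq0$, and these lines are secants of $\cB$.

Call an ordered pair $(x,x')$ of elements of $U$ {\it transversal} if $x-x'$ is not a multiple of $b$. For each transversal pair there is exactly one line $y$ through $b$ with $x\cdot y=x'\cdot y$. So we can fix a secant $y$ through $b$ such that $K(y)\neq0$ and at most $q^2/a$ transversal pairs satisfy $x\cdot y=x'\cdot y$. Let $b'\neq b$ be a point of $\cB$ on this line.

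Let $\tau$ run over the values of $x\cdot y$ on $U$, and let $\rho$ be their number. Put
$$U_\tau=\{x\in U:x\cdot y=\tau\},\qquad n_\tau=|U_\tau|,\qquad G=\prod_\tau(T-\tau).$$
We claim that {\it for each integer $\kappa$, at most $k$ of the sets $U_\tau$ have size $\kappa$ and contain a transversal pair}.

To see this, put $Y=y$ in (\ref{redei}) and differentiate, as in R\'edei's method \cite{Redei}. Since $f=\prod(T-\tau)^{n_\tau}$, we obtain
$$-h_T=\frac fG\,\chi,\qquad\text{where}\quad\chi=f^*\sum_\tau\frac{n_\tau G}{T-\tau}+Gf^*_T.$$
We have $h_T(0)=K(y)\neq0$, so $\chi\neq0$ and $\deg\chi\leq e-1-n+\rho$. Also $\chi(\tau)=n_\tau f^*(\tau)G_T(\tau)$.

On the other hand, consider the image of $U$ in the plane $\GF(q)^3/\langle b\rangle$. Its directions correspond to the secants of $\cB$ through $b$, and $x\mapsto x\cdot y$ is not injective on it because $b'\in D$. Corollary \ref{plane} gives a non-zero polynomial $\Phi=G\psi$ with $\deg\psi\leq q-e-\rho$, such that $G_T(\tau)\psi(\tau)=1$ whenever $U_\tau$ contains a transversal pair. Every such $\tau$ with $n_\tau=\kappa$ is therefore a root of $\kappa f^*-\chi\psi$. Here $f^*$ has degree $k$, while $\chi\psi$ is non-zero of degree at most $k-1$. So $\kappa f^*-\chi\psi$ is non-zero, whether or not $p$ divides $\kappa$, and the claim follows.

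Define $c_\tau$ so that $U_\tau$ meets exactly $n_\tau-c_\tau$ lines with direction $b'$. Then $\sum c_\tau=n-\nu_{b'}\geq a$. A line with direction $b$ contains at most $n_\tau-c_\tau$ points of $U_\tau$, so $U_\tau$ contains at least $n_\tau c_\tau$ transversal pairs. Hence $\sum n_\tau c_\tau\leq q^2/a$, and the claim applies to the sets with $c_\tau>0$. Since $c_\tau\leq n_\tau-1$, we get
$$13a-\frac{q^2}{a}\leq\sum_\tau(13-n_\tau)c_\tau\leq k\sum_{\kappa=2}^{12}(13-\kappa)(\kappa-1)=286k<1.12\,q.$$
By (\ref{a}) the left-hand side exceeds $1.23\,q$, a contradiction.
\end{proof}

\section{Point sets with the second largest number of nuclei}

When $q$ is not a prime, $s$ denotes the order of the largest proper subfield of $\GF(q)$. We begin with the sets that turn out to be extremal. Each of them has $q+1$ points, no $q$ of which are collinear.

\begin{example}\label{ex}
Let $\ell_\infty$ be the line at infinity of $\AG(2,q)=\GF(q)^2$, and let $V$ be a $\GF(s)$-subspace of $\GF(q)^2$ of size $q$.
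\begin{enumerate}[(i)]
\item Suppose that $V$ determines exactly $q/s+1$ directions, as the graph of the trace map onto $\GF(s)$ does. Let $P$ be one of them and let $\cB=V\cup\{P\}$. The other $q-q/s$ directions are nuclei of $\cB$.
\item Let $X$ be a $\GF(s)$-subspace of $V$ of size $q/s$, and let $x\in V\setminus X$. Suppose that the vectors of $x+X$ span pairwise distinct directions, and denote the set of these directions by $H$. Let $\cB=X\cup(\ell_\infty\setminus H)$. Each of the $q-q/s$ points of $V\setminus X$ projects $X$ onto $H$, so it is a nucleus of $\cB$.
\end{enumerate}
In (ii) we may take $V=\GF(s)\times E$ and $X=\{0\}\times E$, where $E$ is a $\GF(s)$-subspace of $\GF(q)$ of size $q/s$. Then $\cB$ lies in two lines, as in \cite{KM}. We may also take $V=\{(t,t^s):t\in\GF(q)\}$ with any $X$.
\end{example}

Until Theorem \ref{dir} we keep the assumption $k\leq q/256$. By Theorem \ref{field} and Lemma \ref{basic} (b) there is a primitive vector field $\theta$ of degree $d$ such that
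\begin{equation}\label{dj}
d+j\leq k,
\end{equation}
where $j$ is the size of the set $X$ of those points of $\cB$ to which $\theta$ is not tangent. If $d>0$, then we normalize $\theta$ by Proposition \ref{frob} (a), applied to $\cB\setminus X$. So $\partial_i\theta=0$ for all $i$, whatever the value of $d$. Put $g=\theta\cdot v=g_0+g_1T+\cdots$.

\begin{lemma}\label{g}
We have $\deg_Tg\leq d+j$, $g_0\neq0$, $g_T=g_1\neq0$ and $v=-\nabla g/g_1$. In particular $v_T=v_1$.
\end{lemma}
\begin{proof}
Lemma \ref{pde}, applied to $R_X\theta$, gives $\deg_Tg\leq d+j$, $g_T=g_1$ and $\nabla g=-g_1v$. Let $\zeta$ be as in Lemma \ref{first}. The form $\theta\cdot(Y\times\zeta)$ has degree at most $2k+1$ and is divisible by $R_{\cB\setminus X}$, so it is zero. Hence $g_0=\theta\cdot u/R$, which is non-zero by Lemma \ref{basic} (c). By (\ref{delta}) we have $\Delta g_0=-Kg_0\neq0$. Thus $\nabla g\neq0$, and so $g_1\neq0$.
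\end{proof}

If $d=0$, then $\theta$ is the coordinate vector of a line containing all but $j$ points of $\cB$. This is the case of a long secant.

\begin{proposition}\label{long}
If $d=0$, then $q$ is not a prime. If moreover $k\leq q/s$, then $k=q/s$ and $\cB$ is projectively equivalent to a set in Example \ref{ex} (ii).
\end{proposition}
\begin{proof}
Let $\ell$ be the line with coordinate vector $\theta$, so that $X=\cB\setminus\ell$, and let $H=\ell\setminus\cB$. Then $|H|=|X|=j\geq2$. Each nucleus $x$ lies off $\ell$ and projects $X$ onto $H$, so $R_X$ and $R_H$ are proportional modulo $x\cdot Y$. It follows that
$$W=R_X\nabla R_H-R_H\nabla R_X$$
is a multiple of $x$ modulo $x\cdot Y$. It is also a non-zero multiple of $b$ modulo $b\cdot Y$ for $b\in X\cup H$, and $Y\cdot W=0$. By Lemma \ref{basic} (b) there is a primitive vector field of degree $d^*$ tangent to $X\cup H$ and to all but $j^*$ nuclei, where $d^*+j^*\leq 2j-2$. We have $d^*\geq1$ because $X\cup H$ is not collinear. Apply Proposition \ref{frob} to these $n-j^*$ nuclei. We obtain a proper subfield $\GF(r)$, so $q$ is not a prime.

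Let $x\in U$ be the point given by part (c) of that proposition, and scale $\theta$ so that $\theta\cdot x=1$. Let $x'$ be one of the nuclei for which the conclusion of (c) holds. If the point $x-x'$ of $\cB$ lies on $\ell$, then $\theta\cdot x'=1$. Otherwise it lies in $X$, and the point $(\theta\cdot x')x-x'$ of $\ell$ lies in $H$. These two points lie with $x$ and $x'$ in a subline over $\GF(r)$, and their cross-ratio shows that $\theta\cdot x'\in\GF(r)$. Hence $g^r-g$ vanishes at $T=x'\cdot Y$ for at least $n-j^*-2d^*\geq q-5k>q/2$ vectors $x'\in U$.

Now assume $k\leq q/s$. By Lemma \ref{g} we have $h=-\Delta g/g_1$, and $h_1:=h_T$ does not depend on $T$. The polynomial $g_1(T^q-h)-h_1(g^r-g)$ has degree at most $q$ in $T$, since $rj\leq sk\leq q$. Its derivative is zero and it has more than $q/2$ distinct roots, so it vanishes. Thus
\begin{equation}\label{as}
h_1(g^r-g)=g_1(T^q-h)=g_1T^q+\Delta g.
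\end{equation}
Comparing degrees gives $h_1\neq0$, $r=s$ and $\deg_Tg=j=k=q/s$.

If $l\geq1$ and $T^l$ occurs in $g$, then (\ref{as}) shows that either $sl=q$ or $T^{sl}$ occurs in $g$. So every such $l$ is a power of $s$, and the same holds for the exponents of $v=-\nabla g/g_1$. Therefore
$$\overline U=\{w\in\GF(q)^3:v(w\cdot Y)=w\}$$
is a coset of a $\GF(s)$-subspace $M$. It contains $U$, and it does not contain $0$ because $g_0\neq0$. For $w\in\overline U$ the form $w\cdot Y$ is a root of $T^q-h$. Hence $q/2<|\overline U|\leq q$, which gives $|\overline U|=q$, and $\theta\cdot w=g(w\cdot Y)\in\GF(s)$ by (\ref{as}). As $0<\deg_Tg<q$, the function $\theta\cdot w$ is not constant on $\overline U$. Since $n=q-q/s$, it follows that $U=\{w\in\overline U:\theta\cdot w\neq0\}$.

Identify $\PG(2,q)\setminus\ell$ with the affine plane $\theta\cdot w=1$, and let $V$ be the intersection of this plane with the $\GF(s)$-span of $\overline U$. Then $V$ is a coset of a $\GF(s)$-subspace of size $q$, and $V\setminus M=\cN$. Each of the $q/s$ vectors of $V\cap M$ is a difference of two elements of $U$, because $s>2$. These vectors therefore represent points of $\cB$, and $X=V\cap M$. After a translation we have Example \ref{ex} (ii).
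\end{proof}

\begin{proposition}\label{short}
If $d>0$, then $q$ is not a prime. If moreover $k\leq q/s$, then the nuclei are collinear.
\end{proposition}
\begin{proof}
By Proposition \ref{frob} there is a proper subfield $\GF(r)$ such that the coordinates of $\theta$ are $r$-th powers and
\begin{equation}\label{qr}
q\leq(r+1)d+j\leq(r+1)k.
\end{equation}
In particular $r\geq255$. Assume $k\leq q/s$. Then $s\leq r+1$, so $r=s$. Suppose that $\cN$ is not collinear.

Let $t$ be the largest power of $p$ such that $t\leq s$ and $v-v_1T$ is a polynomial in $T^t$. By Lemma \ref{g} we have $t\geq p$. Put $\tilde v=\sum_{l\geq1}l\,v_{tl}T^{t(l-1)}$. Substitute $Y+\varepsilon\be_i$ for $Y$ in (\ref{interp}) and expand in powers of $\varepsilon$. We see that the coefficients of $1,\varepsilon,\dots,\varepsilon^t$ in
\begin{equation}\label{eps}
v(T,Y+\varepsilon\be_i)+\varepsilon\,v^{(i)}\,v_1(Y+\varepsilon\be_i)+\varepsilon^t\,(v^{(i)})^t\,\tilde v-v
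\end{equation}
vanish at $T=x\cdot Y$ for all $x\in U$.

First we show
\begin{equation}\label{tD}
(t+1)|D|\geq n.
\end{equation}
If $t<s$, then $\tilde v\neq0$. Choose $i$ such that $v^{(i)}$ has degree $e$. The coefficient of $\varepsilon^t$ in (\ref{eps}) then has degree $te+\deg_T\tilde v$, so $n\leq(t+1)e\leq(t+1)|D|$.

Now let $t=s$ and suppose that (\ref{tD}) fails, so that $|D|<q/256$. The vector $R_Dv_0$ is orthogonal to $Y$, and it is congruent to $R_Dx$ modulo $x\cdot Y$ for $x\in U$. By Lemma \ref{basic} (b) there is a primitive vector field of degree $d^*$ tangent to all but $j^*$ nuclei, where $d^*+j^*\leq|D|-1$. If $d^*>0$, then Proposition \ref{frob} (b) gives $n-j^*-1\leq(s+1)d^*$, which implies (\ref{tD}). If $d^*=0$, then some line contains more than $|D|$ nuclei. A nucleus off this line is joined to them by distinct lines, each containing a point of $D$, which is impossible. This proves (\ref{tD}).

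The coefficients of $1,\varepsilon,\dots,\varepsilon^{t-1}$ in (\ref{eps}) have degree at most $e<n$ in $T$, so they are zero. Their linear terms give
$$\bigl(1+\varepsilon v_1^{(i)}\bigr)\,v_1(Y+\varepsilon\be_i)\equiv v_1\pmod{\varepsilon^t}\qquad\text{for }i=1,2,3.$$
So the quotients of the non-zero coordinates of $v_1$ do not change modulo $\varepsilon^t$ under these substitutions. Such a rational function has zero partial derivatives, and its $p$-th root has the same property modulo $\varepsilon^{t/p}$. By induction the quotients are $t$-th powers. Let $A$ be the vector $R_Dv_1$ divided by the greatest common divisor of its coordinates. Then the coordinates of $A$ are $t$-th powers of degree at most $|D|-1$.

Since $v_T=v_1$, Lemma \ref{int} (b) gives $(b\cdot Y)v_1\equiv b\pmod{b\cdot Y}$ for $b\in D$. Hence $A$ is a multiple of $b$ modulo $b\cdot Y$, and $b\cdot Y$ divides $\theta\cdot A$ for each $b\in D\setminus X$. But $\theta\cdot A$ is a $t$-th power, and it is non-zero because $g_1\neq0$. Therefore $t(|D|-j)\leq d+|D|-1$. Using (\ref{tD}) we get
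$$sj\geq tj>(t-1)|D|-d\geq n/3-k>k.$$
By (\ref{dj}) and (\ref{qr}) we also have $sd\geq q-k$. Hence $sk\geq sd+sj>q$, a contradiction.
\end{proof}

For collinear nuclei we use the theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi, as completed by Ball.

\begin{theorem}[\cite{BBBSS,Ball}]\label{dir}
Let $V$ be a non-collinear set of $q$ points in $\AG(2,q)$ determining $m<(q+3)/2$ directions. Then there is a proper subfield $\GF(t)$ of $\GF(q)$ such that $m\geq q/t+1$ and, if $t>2$, the set $V$ is a translate of a $\GF(t)$-subspace.
\end{theorem}

\begin{theorem}\label{main}
Let $\cB$ be a set of $q+1$ points in $\PG(2,q)$, no $q$ of them collinear, with $n\geq255q/256$ nuclei. Then $q$ is not a prime and $n\leq q-q/s$. Equality holds if and only if $\cB$ is projectively equivalent to a set in Example \ref{ex}.
\end{theorem}
\begin{proof}
By Propositions \ref{long} and \ref{short}, $q$ is not a prime. Suppose that $k\leq q/s$. We have to show that $k=q/s$ and that $\cB$ is as in Example \ref{ex}. By the same propositions we may assume that $\cN$ lies on a line $\ell$.

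This line meets $\cB$ in one point $P$, and $V=\cB\setminus\{P\}$ is a non-collinear set of $q$ points of the affine plane $\PG(2,q)\setminus\ell$. The $m$ directions determined by $V$ belong to $\ell\setminus\cN$. Theorem \ref{dir} gives
$$q/s+1\leq q/t+1\leq m\leq k+1\leq q/s+1.$$
So $k=q/s$ and $t=s\geq256$. Thus $V$ is a translate of a $\GF(s)$-subspace, and it determines every point of $\ell\setminus\cN$, including $P$. This is Example \ref{ex} (i).

Conversely, the sets in Example \ref{ex} have at least $q-q/s$ nuclei.
\end{proof}

\begin{corollary}\label{cor}
If $\GF(q)$ has a proper subfield of order at least $256$, then the two largest numbers of nuclei of non-collinear $(q+1)$-sets in $\PG(2,q)$ are $q-1$ and $q-q/s$. For every other $q$, a $(q+1)$-set without $q$ collinear points has fewer than $255q/256$ nuclei.
\end{corollary}

\end{document}
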